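\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
                  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\begin{document}
\begin{center}
{\Large\bf A locally soluble product of two periodic groups\\[1mm]
need not be periodic}\vspace{4mm}
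\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
A soluble group which is the product of two periodic subgroups is known
to be periodic. We show that this fails for locally soluble groups.
For any primes $p$ and $q$, equal or not, we construct a product $G=AB$
of a locally finite $p$-group and a locally finite $q$-group which is
locally polycyclic and residually finite, and has elements of infinite
order. A locally soluble product of this kind can contain all countable
free soluble groups, but not all finitely generated soluble groups.
In the positive direction, locally nilpotent normal subgroups of a
product of two locally finite groups are always periodic. If the factors
have finite exponent, then the exponents of the abelian normal subgroups
are bounded in terms of those of the factors alone. Applications to
braces and skew braces are given.\vspace{3mm}
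\end{abstract}
{\footnotesize {\em Classification}: 20F19 (primary); 20D40, 20E22,
20E25, 20E26, 20F50, 16T25 (secondary)}

\section*{Introduction and statement of results}
A group $G$ is the \emph{product} of its subgroups $A$ and $B$ if
\[
G=AB:=\{ab\colon a\in A,\ b\in B\}.
\]
One of the basic problems about such products is to decide when
periodicity passes from $A$ and $B$ to~$G$. It does so if $G$ is soluble
or, by a theorem of Sysak, merely hyperabelian (see
\cite[Chapter~3]{AFG}). Some hypothesis on $G$ is needed, because
Suchkov~\cite{Suc} found a non-periodic product of two locally finite
groups. His example is a group of permutations of~$\Z$ and is not
locally soluble. Sysak also constructed locally soluble products of two
$p$-groups which are not $p$-groups (see \cite[Chapter~6]{AFG}), but
these are still periodic. This leaves the following question
(cf.\ the discussion of products of periodic groups in~\cite{AFG}):
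\begin{quote}
\emph{Is every locally soluble product of two periodic subgroups periodic?}
\end{quote}
As far as we know, the question has remained open. Our main result
answers it in the negative, even if the finitely generated subgroups
of~$G$ are required to be virtually abelian.\\[4mm]
Given primes $p$ and $q$, let $\cF$ be the class of finite soluble groups
whose order has no prime divisors other than $p$ and~$q$. Let $\cC$ be
the class of groups $H$ having a finitely generated, free abelian normal
subgroup $T$ with $H/T\in\cF$. Every group in $\cC$ is polycyclic.\\[4mm]
{\bf Theorem A.}
\emph{Let $p$ and $q$ be primes, not necessarily distinct. There exists
a countable group $G=AB$, where $A$ is a locally finite $p$-group and
$B$ is a locally finite $q$-group, with the following properties:}
\begin{itemize}
\item[(a)]
\emph{Every finitely generated subgroup of $G$ belongs to $\cC$.
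In particular, $G$ is locally polycyclic.}
\item[(b)]
\emph{The homomorphisms from $G$ to groups in $\cF$ separate points.}
\item[(c)]
\emph{$G$ contains a free abelian group of infinite rank, and a copy of
each group in~$\cC$. In particular, $G$ is not periodic.}
\end{itemize}
Thus $G$ is residually a finite $p$-group if $p=q$. If $p\not=q$, then
$A\cap B=\{1\}$, so that the factorization is exact.\\[4mm]
The proof uses an idea from~\cite{Suc}: a permutation of $\Z$ which moves
points only a short distance can be analysed by means of two staggered
partitions of $\Z$ into long intervals. We do not permute the points of
the intervals freely, as this would destroy solubility. Instead, the two
partitions serve as transversals for a Kaloujnine--Krasner
embedding~\cite{KaK}. In this way, the factorization of an arbitrary
finite subset of a group in $\cC$ is reduced to the factorization of a
single element of infinite order (see Lemmas~\ref{transfer}
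and~\ref{abelian}).\\[4mm]
The elements of infinite order in Theorem~A cannot lie in an abelian
normal subgroup. This is a special case of our second result, which
extends Sysak's theorem and needs no solubility assumption.\\[4mm]
{\bf Theorem B.}
\emph{Let $G=AB$ with locally finite subgroups $A$ and $B$, and let $N$
be a normal subgroup of~$G$. Then each element of $N$ lies in a finitely
generated subgroup of $N$ with finite abelianization. As a consequence,
$N$ is locally finite if it is locally nilpotent. Moreover, $G$ is
locally finite if it has an ascending series of normal subgroups each of
whose factors is locally nilpotent or locally finite.}\\[4mm]
The last assertion applies to all radical groups, so the question has
an affirmative answer for those. Next, we ask which groups can occur
inside a counterexample.\\[4mm]
{\bf Theorem C.}
\begin{itemize}
\item[(a)]
\emph{For all primes $p$ and $q$, there is a countable, locally soluble
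product of a locally finite $p$-group and a locally finite $q$-group
which contains every countable free soluble group.}
\item[(b)]
\emph{There is a two-generator soluble group which does not embed in any
locally soluble product of two periodic subgroups.}
\end{itemize}
Mann~\cite{Man} bounded the exponent of a finite soluble group $G=AB$ in
terms of the exponents of $A$ and $B$ and the derived length of~$G$.
For abelian normal subgroups, the derived length turns out to be
irrelevant.\\[4mm]
{\bf Theorem D.}
\emph{For each $e\in\N$, there exists $f(e)\in\N$ with the following
property: If $G=AB$, where $A$ and $B$ are locally finite groups whose
exponents divide~$e$, then the exponent of every abelian normal subgroup
of $G$ divides $f(e)$. In particular, the exponent of $G$ divides
$f(e)^d$ if $G$ is soluble of derived length~$d$.}\\[4mm]
We do not know whether the exponent of $G$ itself is bounded in terms
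of~$e$ when $G$ is finite. Nor do we know whether the factors in
Theorem~A can be given finite exponent.\\[4mm]
Finally, we consider skew braces (the definition is recalled in
Section~\ref{secbrace}). Here the preceding results show a sharp
difference between abelian and locally soluble additive groups.\\[4mm]
{\bf Theorem E.}
\emph{If the multiplicative group of a brace is locally finite, then its
additive group is periodic. If, in addition, the multiplicative group has
exponent dividing~$e$, then the additive group has exponent dividing
$f(e)$. By contrast, there is a skew brace whose multiplicative group is
locally finite and locally nilpotent, while its additive group is locally
polycyclic and not periodic.}

\section{Preliminaries and basic facts}\label{secprel}
We let $\N:=\{1,2,\ldots\}$ and $\N_0:=\N\cup\{0\}$. The cyclic group of
order $n$ is denoted by~$C_n$, and the derived series of a group $E$ by
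$E=E^{(0)}\supseteq E^{(1)}\supseteq\cdots$. The primes $p$ and $q$ are
fixed throughout, and $\cF$ and $\cC$ are as in the introduction.

\begin{numba}\label{recall}
The following standard facts can be found in \cite{Rob}.
\begin{itemize}
\item[(a)]
Periodic, locally soluble groups are locally finite.
\item[(b)]
An extension of a locally finite group by a locally finite group is
locally finite.
\item[(c)]
A finitely generated nilpotent group with finite abelianization is finite.
\item[(d)]
If $W\in\cF$, then $W=UV$ for every Sylow $p$-subgroup $U$ and every
Sylow $q$-subgroup $V$ of~$W$. [If $p=q$, then $U=V=W$. Otherwise
$U\cap V=\{1\}$ and $|U|\,|V|=|W|$.]
\end{itemize}
\end{numba}

\begin{numba}\label{wreath}
Let $L$ be a group and $W$ be a finite group. We realize the wreath
product $L\wr W$ as the set of pairs $[w,\phi]$, with $w\in W$ and
$\phi\colon W\to L$, multiplied by the rule
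\begin{equation}\label{mult}
[w,\phi]\,[w',\phi']:=[ww',\;\omega\mto \phi(w'\omega)\,\phi'(\omega)].
\end{equation}
The values of $\phi$ are called the \emph{entries} of $[w,\phi]$.
The map $[w,\phi]\mto w$ is a homomorphism onto~$W$. For subgroups
$P\sub L$ and $U\sub W$, we write $P^W\rtimes U$ for the subgroup of all
$[u,\phi]$ with $u\in U$ and all entries in~$P$. It is a finite $p$-group
if $P$ and $U$ are finite $p$-groups.
\end{numba}

\begin{numba}\label{induce}
Let $K$ be a normal subgroup of finite index in a group~$H$, and
$\pi\colon H\to W:=H/K$ be the quotient map. A \emph{section} is a map
$s\colon W\to H$ with $\pi(s(\omega))=\omega$ for all $\omega\in W$.
It gives rise to the Kaloujnine--Krasner embedding
\[
\rho_s\colon H\to K\wr W,\quad
\rho_s(h):=[\pi(h),\;\omega\mto s(\pi(h)\omega)^{-1}\,h\,s(\omega)].
\]
By (\ref{mult}), $\rho_s$ is a homomorphism. It is injective: if
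$\rho_s(h)=1$, then $\pi(h)=1$ and $s(1)^{-1}hs(1)=1$.

If $A\sub H$ is a subgroup, we call $s$ \emph{$A$-equivariant} if
\[
s(\pi(a)\omega)=a\,s(\omega)\quad\mbox{for all $a\in A$ and $\omega\in W$.}
\]
Then all entries of $\rho_s(a)$ are equal to~$1$, for each $a\in A$.
An $A$-equivariant section exists whenever $A\cap K=\{1\}$. Indeed, $A$
then acts freely on $W$ via $\omega\mto\pi(a)\omega$, so we may choose
$s$ at one point of each orbit and use the displayed formula to extend it.
\end{numba}

\begin{la}\label{classC}
The class $\cC$ has the following properties:
\begin{itemize}
\item[\rm(a)]
It is closed under subgroups and finite direct products.
\item[\rm(b)]
If $L\in\cC$ and $W\in\cF$, then $L\wr W\in\cC$.
\item[\rm(c)]
Let $H\in\cC$, let $S\sub H$ be finite and $\sigma\colon H\to W_0$ be a
homomorphism to a group $W_0\in\cF$. Then $H$ has a finitely generated,
free abelian normal subgroup $K\sub\ker\sigma$ such that $H/K\in\cF$ and
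$K\cap S\sub\{1\}$.
\end{itemize}
\end{la}
\begin{proof}
(a) Both $\cF$ and the class of finitely generated free abelian groups
are closed under subgroups and finite direct products.

(b) If $T\sub L$ is as in the definition of $\cC$, then $T^W$ is a
finitely generated, free abelian normal subgroup of $L\wr W$, with
quotient $(L/T)\wr W\in\cF$.

(c) Let $T\sub H$ be as in the definition of $\cC$ and
$T_1:=T\cap\ker\sigma$. Then $H/T_1$ embeds in $(H/T)\times W_0$ and
hence belongs to~$\cF$. The subgroups $\{x^{p^k}\colon x\in T_1\}$, for
$k\in\N$, are normal in $H$ and have $p$-power index in~$T_1$. They form
a descending chain with trivial intersection, so one of them can be taken
for~$K$.
\end{proof}

\section{Factorizing finite subsets}\label{secfinite}
The aim of this section is to enlarge a group in $\cC$, together with
two given finite subgroups, until a prescribed finite set lies in the
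product of the subgroups. We begin with a single element.

\begin{la}\label{single}
There exist $L_0\in\cC$ and elements $a,b\in L_0$ of orders $p$ and~$q$,
respectively, such that $ab$ has infinite order.
\end{la}
\begin{proof}
The group $R:=C_p\wr C_q\in\cF$ contains non-commuting elements $\alpha$
of order $p$ and $\beta$ of order~$q$. Let $\gamma:=\alpha\beta$ and $n$
be the order of~$\gamma$. Then $\beta\not\in\langle\gamma\rangle$, since
$\beta$ does not commute with~$\gamma$.

Let $L_0:=\Z\wr R$, with entries written additively. Let
$\delta\colon R\to\Z$ be the characteristic function of $\{1\}$, and set
\[
a:=[\alpha,0],\qquad b:=[1,\delta]\,[\beta,0]\,[1,\delta]^{-1}.
\]
These elements have orders $p$ and~$q$. By (\ref{mult}), we have
$ab=[\gamma,\phi]$ with $\phi(\omega)=\delta(\beta\omega)-\delta(\omega)$.
Hence $(ab)^n=[1,\psi]$, where
\[
\psi(1)=\sum_{i=0}^{n-1}\phi(\gamma^i)
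=\sum_{i=0}^{n-1}\delta(\beta\gamma^i)-\sum_{i=0}^{n-1}\delta(\gamma^i)
=0-1\not=0.
\]
Thus $ab$ has infinite order.
\end{proof}

The next lemma transfers a factorization from a normal subgroup of finite
index to the whole group. It is essential that two different sections
are allowed.

\begin{la}\label{transfer}
Let $K$ be a normal subgroup of finite index in a group $H$, with
quotient map $\pi\colon H\to W$, and let $W=UV$ for subgroups $U$
and~$V$. Let $A$ and $B$ be subgroups of $H$ with $\pi(A)\sub U$ and
$\pi(B)\sub V$. Let $s$ be an $A$-equivariant section, $t$ be a
$B$-equivariant section, and $S\sub H$ be a subset with $1\in S$.
Assume that $L$ is a group containing $K$, with subgroups $P$ and $Q$
such that
\begin{equation}\label{hyp}
s(\pi(h)\omega)^{-1}\,h\,t(\omega)\in PQ
\quad\mbox{for all $h\in S$ and $\omega\in W$.}
\end{equation}
Then $A':=P^W\rtimes U$ and a suitable conjugate $B'$ of $Q^W\rtimes V$
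in $L\wr W$ satisfy
\[
\rho_s(A)\sub A',\qquad \rho_s(B)\sub B'\qquad\mbox{and}\qquad
\rho_s(S)\sub A'B'.
\]
\end{la}
\begin{proof}
Abbreviate $C:=Q^W\rtimes V$. We first show that $A'C$ contains every
element $[w,\phi]$ whose entries lie in~$PQ$. Write $w=uv$ with $u\in U$
and $v\in V$, and $\phi(\omega)=\phi_1(\omega)\phi_2(\omega)$ with
$\phi_1(\omega)\in P$ and $\phi_2(\omega)\in Q$. Then
\[
[w,\phi]=[u,\;\omega\mto\phi_1(v^{-1}\omega)]\,[v,\phi_2]\in A'C,
\]
as claimed.

Now let $c:=[1,\;\omega\mto s(\omega)^{-1}t(\omega)]\in K\wr W$ and
$B':=cCc^{-1}$. For each $h\in H$, the rule (\ref{mult}) gives
\begin{equation}\label{intertwine}
\rho_s(h)\,c=[\pi(h),\;\omega\mto s(\pi(h)\omega)^{-1}\,h\,t(\omega)]
=c\,\rho_t(h).
\end{equation}
By equivariance, $\rho_s(A)\sub A'$ and $\rho_t(B)\sub C$
(see~\ref{induce}). Hence $\rho_s(B)=c\rho_t(B)c^{-1}\sub B'$, using
(\ref{intertwine}).

By (\ref{hyp}), (\ref{intertwine}) and the first paragraph,
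$\rho_s(h)c\in A'C$ for all $h\in S$. Taking $h=1$, we see that
$c\in A'C$, so that the double cosets $A'C$ and $A'cC$ coincide.
Therefore $\rho_s(h)\in A'cCc^{-1}=A'B'$ for all $h\in S$.
\end{proof}

We apply the lemma twice. The first application is to~$\Z$, with two
staggered intervals as the images of the sections.

\begin{la}\label{abelian}
Let $K$ be a finitely generated free abelian group and $\Sigma\sub K$ be
finite. Then there is a group $L\in\cC$ containing $K$, with a finite
$p$-subgroup $P$ and a finite $q$-subgroup $Q$, such that $\Sigma\sub PQ$.
\end{la}
\begin{proof}
Identify $K$ with $\Z^n$ and choose $r\in\N$ such that $\Sigma\sub S^n$,
where $S:=\{-r,\ldots,r\}$. As $\cC$ is closed under finite direct
products, it suffices to treat the subset $S$ of~$\Z$.

Let $m\geq 2r$ be a power of~$p$. Let $W:=\Z/m\Z$, $U:=W$ and $V:=\{0\}$.
Let $s,t\colon W\to\Z$ be the sections with images
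\[
\{0,\ldots,m-1\}\qquad\mbox{and}\qquad\{r,\ldots,r+m-1\},
\]
respectively. If $h\in S$ and $\omega\in W$, then
$0\leq h+t(\omega)\leq 2m-1$. Since $s(\pi(h)+\omega)$ is the remainder
of $h+t(\omega)$ modulo~$m$, we deduce that
\[
-s(\pi(h)+\omega)+h+t(\omega)\in\{0,m\}.
\]
Take $L_0$, $a$ and $b$ as in Lemma~\ref{single} and embed $m\Z$ in $L_0$
via $m\mto ab$. Then $0$ and $m$ are mapped into
$\langle a\rangle\langle b\rangle$. Thus Lemma~\ref{transfer} applies to
the subgroup $m\Z$ of~$\Z$, with $A$ and $B$ trivial. It yields an
embedding of $\Z$ in $L:=L_0\wr W\in\cC$ which takes $S$ into the product
of the finite $p$-group $\langle a\rangle^W\rtimes W$ and a conjugate of
the finite $q$-group $\langle b\rangle^W$.
\end{proof}

The second application is the inductive step of the construction.

\begin{prop}\label{step}
Let $H$ be a group and $K$ be a finitely generated, free abelian normal
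subgroup with $W:=H/K\in\cF$. Let $A\sub H$ be a finite $p$-subgroup,
$B\sub H$ be a finite $q$-subgroup and $S\sub H$ be a finite set. Then
there is a group $H'\in\cC$ containing $H$ such that:
\begin{itemize}
\item[\rm(a)]
$H'$ has a finite $p$-subgroup $A'\supseteq A$ and a finite $q$-subgroup
$B'\supseteq B$ with $S\sub A'B'$;
\item[\rm(b)]
The quotient map $\pi\colon H\to W$ extends to a homomorphism $H'\to W$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume that $1\in S$. Choose a Sylow $p$-subgroup
$U\supseteq\pi(A)$ and a Sylow $q$-subgroup $V\supseteq\pi(B)$ of~$W$.
Then $W=UV$, by \ref{recall}\,(d). Because $K$ is torsion-free,
$A\cap K=B\cap K=\{1\}$. Hence there are an $A$-equivariant section $s$
and a $B$-equivariant section~$t$ (see~\ref{induce}). The set
\[
\Sigma:=\{s(\pi(h)\omega)^{-1}\,h\,t(\omega)\colon h\in S,\ \omega\in W\}
\]
is a finite subset of~$K$. Choose $L$, $P$ and $Q$ for $\Sigma$ as in
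Lemma~\ref{abelian}. Then $H':=L\wr W\in\cC$, by
Lemma~\ref{classC}\,(b), and we identify $H$ with $\rho_s(H)\sub H'$.
Lemma~\ref{transfer} provides the subgroups required in~(a). The
projection $L\wr W\to W$ is the extension required in~(b).
\end{proof}

\section{Proof of Theorem A}
Fix $H_0\in\cC$. We first construct a countable group $G=AB$ which
contains $H_0$ and satisfies (a) and~(b).

Starting with $A_0:=B_0:=\{1\}$, we define recursively groups
$H_0\sub H_1\sub\cdots$ in~$\cC$, finite $p$-subgroups $A_n\sub H_n$,
finite $q$-subgroups $B_n\sub H_n$, and homomorphisms
$\sigma_n\colon H_n\to W_{n-1}$ to groups in~$\cF$. We let $\sigma_0$ be
the homomorphism to the trivial group~$W_{-1}$. As soon as $H_i$ has been
defined, we fix an enumeration $H_i=\{h_{i,j}\colon j\in\N_0\}$,
allowing repetitions.

Assume that $H_n$, $A_n$, $B_n$ and $\sigma_n$ have been defined, and let
\[
S_n:=\{h_{i,j}\colon 0\leq i,j\leq n\}\sub H_n.
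\]
By Lemma~\ref{classC}\,(c), $H_n$ has a finitely generated, free abelian
normal subgroup $K_n\sub\ker\sigma_n$ such that
$W_n:=H_n/K_n\in\cF$ and $K_n\cap S_n\sub\{1\}$. Let
$\pi_n\colon H_n\to W_n$ be the quotient map. Proposition~\ref{step}
yields $H_{n+1}\supseteq H_n$, $A_{n+1}\supseteq A_n$ and
$B_{n+1}\supseteq B_n$ with
\[
S_n\sub A_{n+1}B_{n+1},
\]
as well as an extension $\sigma_{n+1}\colon H_{n+1}\to W_n$ of~$\pi_n$.
This completes the recursion.

Now set
\[
G:=\bigcup_{n\in\N_0}H_n,\qquad A:=\bigcup_{n\in\N_0}A_n,\qquad
B:=\bigcup_{n\in\N_0}B_n.
\]
Then $G$ is countable, $A$ is a locally finite $p$-group and $B$ is a
locally finite $q$-group. Each element of $G$ lies in some~$S_n$, whence
$G=AB$. Each finitely generated subgroup of $G$ lies in some $H_n$ and
hence belongs to~$\cC$, by Lemma~\ref{classC}\,(a). Thus (a) holds.\\[3mm]
To prove (b), note that $K_{n+1}\sub\ker\sigma_{n+1}$. Hence
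$\sigma_{n+1}=\theta_n\circ\pi_{n+1}$ for a homomorphism
$\theta_n\colon W_{n+1}\to W_n$, and
\[
\theta_n\circ\pi_{n+1}|_{H_n}=\pi_n.
\]
For fixed $n$, the homomorphisms
$\theta_n\circ\cdots\circ\theta_{m-1}\circ\pi_m\colon H_m\to W_n$
with $m>n$ therefore extend one another, and they extend~$\pi_n$.
Together, they define a homomorphism $G\to W_n$. If $1\not=g\in G$, then
$g\in S_n$ for some~$n$. Thus $g\not\in K_n$, and $g$ has non-trivial
image in~$W_n$.\\[3mm]
Finally, the groups in $\cC$ are finitely presented, so they fall into
countably many isomorphism classes. Perform the construction for a
representative $H_0$ of each class, and form the restricted direct
product of the resulting groups. It is the product of the restricted
direct products of their factors, and it inherits (a) and~(b).
It contains each group in~$\cC$. Since infinitely many of the direct
factors contain~$\Z$, it also contains a free abelian group of infinite
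rank. Thus (c) holds as well.\Punkt

\section{Proof of Theorem B}
The remaining results depend on the fact that a line meets a Euclidean
sphere in at most two points.

\begin{la}\label{convex}
Let $M$ be an abelian normal subgroup of a group $E$, and $x\in M$.
If there are finite subgroups $P,Q\sub E$ such that $x\in PQ$ and
$x^2\in PQ$, then $x$ has finite order.
\end{la}
\begin{proof}
Write $x^i=a_ib_i$ with $a_i\in P$ and $b_i\in Q$, for $i\in\{1,2\}$.
Replace $Q$ with $\langle b_1,b_2\rangle$, replace $M$ with the subgroup
generated by the $P$-conjugates of~$x$, and then replace $E$ with~$MP$.
This is possible because $b_i=a_i^{-1}x^i\in MP$. Now $M$ is finitely
generated. After factoring out its torsion subgroup, we may assume that
$M\cong\Z^n$, and we have to show that $x$ is trivial.

As $M\cap P=\{1\}$, we have $E=M\rtimes P$. Thus $E$ acts by affine maps
on the real vector space $M\otimes\R$, with $M$ acting by translations
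and $P$ acting linearly, via conjugation. Choose a $P$-invariant
Euclidean norm. Let $v$ be the barycentre of a $Q$-orbit; then $Q$
fixes~$v$. In additive notation, we obtain
\[
v+ix=a_ib_i\cdot v=a_i\cdot v\quad\mbox{for $i\in\{1,2\}$,}
\]
whence $\|v\|=\|v+x\|=\|v+2x\|$. Therefore
\[
2\|x\|^2=\|v\|^2-2\|v+x\|^2+\|v+2x\|^2=0,
\]
and $x$ is trivial.
\end{proof}

\noindent{\bf Proof of Theorem B.}
Given $x\in N$, write $x^i=a_ib_i$ with $a_i\in A$ and $b_i\in B$, for
$i\in\{1,2\}$. Then $P:=\langle a_1,a_2\rangle$ and
$Q:=\langle b_1,b_2\rangle$ are finite. The $P$-conjugates of $x$
generate a finitely generated subgroup $N_0\sub N$, which is normal in
the group $E:=N_0P$. Moreover, $Q\sub E$. Applying Lemma~\ref{convex} to
$E/[N_0,N_0]$, we see that $x$ has finite order modulo $[N_0,N_0]$.
The same then holds for its $P$-conjugates, and so $N_0/[N_0,N_0]$ is
finite.\\[3mm]
If $N$ is locally nilpotent, then $N_0$ is finite, by \ref{recall}\,(c).
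Hence $N$ is periodic and thus locally finite, by \ref{recall}\,(a).\\[3mm]
Now let $(G_\mu)$ be an ascending series as in the theorem. Each
$G/G_\mu$ is a product of two locally finite subgroups. By what has just
been shown, its normal subgroup $G_{\mu+1}/G_\mu$ is locally finite.
Using \ref{recall}\,(b) and transfinite induction, we conclude that $G$
is locally finite.\Punkt

\begin{rem}
The element $x$ in Lemma~\ref{convex} must be assumed to lie in an abelian
normal subgroup. In the proof of Lemma~\ref{abelian}, the first $r$ powers
of a generator of $\Z$ lie in a product of two finite subgroups of a
soluble group. The generator is prevented from lying in an abelian normal
subgroup by the passage to the wreath product with~$\Z/m\Z$. In the proof
of Theorem~A, this happens again at each stage.
\end{rem}

\section{Proof of Theorem C}
(a) Let us call a group \emph{admissible} if it is countable, locally
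soluble, and the product of a locally finite $p$-group and a locally
finite $q$-group.

\emph{If $G_1=A_1B_1$ and $G_2=A_2B_2$ are admissible, then so is the
restricted wreath product $G_1\wr G_2=G_1^{(G_2)}\rtimes G_2$, with factors}
\[
A:=A_1^{(G_2)}\rtimes A_2\qquad\mbox{\emph{and}}\qquad
B:=B_1^{(G_2)}\rtimes B_2.
\]
Here $G_1^{(G_2)}$ is the group of finitely supported maps $G_2\to G_1$.
To see this, write an element of the wreath product as $\phi\psi ab$ with
$\phi\in A_1^{(G_2)}$, $\psi\in B_1^{(G_2)}$, $a\in A_2$ and $b\in B_2$.
Then
\[
\phi\psi ab=(\phi a)\,\big((a^{-1}\psi a)\,b\big)\in AB.
\]
By \ref{recall}\,(b), $A$ is a locally finite $p$-group and $B$ is a
locally finite $q$-group. Every finitely generated subgroup of
$G_1\wr G_2$ is contained in $F_1^{(G_2)}\rtimes F_2$ for suitable
finitely generated subgroups $F_i\sub G_i$, and hence is soluble.\\[3mm]
Let $G$ be the group from Theorem~A. Define $G^{[1]}:=G$ and
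$G^{[d+1]}:=G\wr G^{[d]}$ for $d\in\N$. These groups are admissible.
The inclusion $G^{[d]}\sub G^{[d+1]}$ respects both factors, so that
$\bigcup_{d\in\N}G^{[d]}$ is admissible as well.

Let $F$ be a free group of countably infinite rank. Then $F/F^{(1)}$
embeds in~$G$. By the Magnus embedding~\cite{Mag}, $F/F^{(d+1)}$ embeds
in the restricted wreath product $(F/F^{(1)})\wr(F/F^{(d)})$. By
induction, $F/F^{(d)}$ embeds in $G^{[d]}$ for each~$d$. This proves (a),
because every countable free soluble group is a subgroup of
some~$F/F^{(d)}$.\\[3mm]
(b) Every countable soluble group embeds in a two-generator soluble
group~\cite{NaN}. Let $\Gamma$ be a two-generator soluble group containing
the metabelian group $\Q\rtimes\Q^\times$. Then $\Gamma$ has an element
$x\not=1$ which is conjugate in $\Gamma$ to $x^m$ for every $m\in\N$.

Suppose that $\Gamma\sub G=AB$, with $G$ locally soluble and $A$ and $B$
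periodic. Write $x^i=a_ib_i$ with $a_i\in A$ and $b_i\in B$, for
$i\in\{1,2\}$. The group $E:=\langle\Gamma,a_1,a_2,b_1,b_2\rangle$ is
finitely generated and hence soluble. Its subgroups
$\langle a_1,a_2\rangle$ and $\langle b_1,b_2\rangle$ are finite, by
\ref{recall}\,(a). Let $j$ be maximal such that $x\in E^{(j)}$.
Applying Lemma~\ref{convex} to $E/E^{(j+1)}$, we find $m\in\N$ with
$x^m\in E^{(j+1)}$. Since $x$ is conjugate to $x^m$ in~$E$, it follows
that $x\in E^{(j+1)}$, contradicting the choice of~$j$.\Punkt

\section{Proof of Theorem D}
We use the solution of the restricted Burnside problem (\cite{Ze1},
\cite{Ze2}, together with the reduction in~\cite{HaH} and the
classification of finite simple groups). It provides a finite group
$R=\langle r_1,r_2\rangle$ with the following property: for any two
elements $g_1,g_2$ of a locally finite group of exponent dividing~$e$,
there is a homomorphism from $R$ to that group which takes $r_i$ to~$g_i$.

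Consider the free product of two copies $\langle a_1,a_2\rangle$ and
$\langle b_1,b_2\rangle$ of~$R$, and put $x:=a_1b_1$. Let $E$ be its
quotient by the relations
\[
x^2=a_2b_2\qquad\mbox{and}\qquad [x,gxg^{-1}]=1\quad\mbox{for all $g$.}
\]
The normal closure of $x$ in $E$ is abelian. By Lemma~\ref{convex}, the
image of $x$ in $E$ has finite order, and we define $f(e)$ as this order.\\[3mm]
Now let $G=AB$ be as in the theorem, $M$ be an abelian normal subgroup of
$G$ and $y\in M$. Write $y^i=a_i'b_i'$ with $a_i'\in A$ and $b_i'\in B$,
for $i\in\{1,2\}$. The assignments $a_i\mto a_i'$ and $b_i\mto b_i'$
define a homomorphism from the free product to~$G$ which takes $x$ to~$y$.
It respects the above relations and hence factors over~$E$. Thus
$y^{f(e)}=1$.

The hypotheses pass to all quotients of~$G$. Therefore each factor
$G^{(j)}/G^{(j+1)}$ of the derived series has exponent dividing $f(e)$,
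which gives the final assertion.\Punkt

\section{Example: braces and skew braces}\label{secbrace}
A \emph{skew brace} is a set $X$ with an \emph{additive} group structure
$(X,\cdot)$ and a \emph{multiplicative} group structure $(X,\circ)$ such
that
\[
x\circ(yz)=(x\circ y)\,x^{-1}\,(x\circ z)\quad\mbox{for all $x,y,z\in X$,}
\]
where $x^{-1}$ is the inverse in $(X,\cdot)$. It is a \emph{brace} if
$(X,\cdot)$ is abelian. We need two standard constructions
(see~\cite{GaV}).

\begin{numba}\label{hol}
If $X$ is a skew brace, then $\lambda_x(y):=x^{-1}(x\circ y)$ defines a
homomorphism $\lambda$ from $(X,\circ)$ to the automorphism group of
$(X,\cdot)$. In the group $G:=(X,\cdot)\rtimes\lambda(X)$, the elements
$(x,\lambda_x)$ form a subgroup $A\cong(X,\circ)$. Moreover, $G=AB$ with
$B:=\lambda(X)$, since $(x,\mu)=(x,\lambda_x)(1,\lambda_x^{-1}\mu)$.
\end{numba}

\begin{numba}\label{exact}
If $G=AB$ with $A\cap B=\{1\}$, then
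\[
(ab)\circ g:=agb\qquad(a\in A,\ b\in B,\ g\in G)
\]
makes $G$ a skew brace. Its additive group is~$G$, and its multiplicative
group is isomorphic to $A\times B$.
\end{numba}

\noindent{\bf Proof of Theorem E.}
Let $X$ be a brace whose multiplicative group is locally finite, and let
$G=AB$ be as in~\ref{hol}. Both $A$ and $B$ are homomorphic images of
$(X,\circ)$, and $(X,\cdot)$ is an abelian normal subgroup of~$G$.
The first two assertions therefore follow from Theorems B and~D,
respectively.

For the last assertion, take $G=AB$ from Theorem~A, with $p\not=q$. Then
$A\cap B=\{1\}$, and \ref{exact} gives a skew brace with additive
group~$G$, which is locally polycyclic and not periodic. Its
multiplicative group is the direct product of a locally finite $p$-group
and a locally finite $q$-group, and hence is locally finite and locally
nilpotent.\Punkt

{\small
\begin{thebibliography}{99}
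\bibitem{AFG}
B. Amberg, S. Franciosi and F. de Giovanni,
\emph{Products of Groups}, Clarendon Press, Oxford, 1992.
\bibitem{GaV}
L. Guarnieri and L. Vendramin,
\emph{Skew braces and the Yang--Baxter equation},
Math.\ Comp.\ {\bf 86} (2017), 2519--2534.
\bibitem{HaH}
P. Hall and G. Higman,
\emph{On the $p$-length of $p$-soluble groups and reduction theorems for
Burnside's problem}, Proc.\ London Math.\ Soc.\ (3) {\bf 6} (1956), 1--42.
\bibitem{KaK}
M. Krasner and L. Kaloujnine,
\emph{Produit complet des groupes de permutations et probl\`eme
d'extension de groupes III}, Acta Sci.\ Math.\ (Szeged) {\bf 14} (1951),
69--82.
\bibitem{Mag}
W. Magnus, \emph{On a theorem of Marshall Hall},
Ann.\ of Math.\ {\bf 40} (1939), 764--768.
\bibitem{Man}
A. Mann, \emph{On the exponent of the product of two groups},
Rend.\ Sem.\ Mat.\ Univ.\ Padova {\bf 115} (2006), 205--207.
\bibitem{NaN}
B.\,H. Neumann and H. Neumann, \emph{Embedding theorems for groups},
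J.~London Math.\ Soc.\ {\bf 34} (1959), 465--479.
\bibitem{Rob}
D.\,J.\,S. Robinson, \emph{A Course in the Theory of Groups},
2nd edition, Springer, New York, 1996.
\bibitem{Suc}
N.\,M. Suchkov, \emph{An example of a mixed group factorized by two
periodic subgroups}, Algebra i Logika {\bf 23} (1984), 573--577.
\bibitem{Ze1}
E.\,I. Zelmanov, \emph{Solution of the restricted Burnside problem for
groups of odd exponent}, Math.\ USSR-Izv.\ {\bf 36} (1991), 41--60.
\bibitem{Ze2}
E.\,I. Zelmanov, \emph{Solution of the restricted Burnside problem for
$2$-groups}, Math.\ USSR-Sb.\ {\bf 72} (1992), 543--565.
\end{thebibliography}}
\end{document}
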